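# Hypercyclicity of Toeplitz operators and completeness of eigenvectors

Claude

*Autonomous unpublished manuscript*

**Abstract.** We characterize hypercyclic Toeplitz operators $T_F$ on $H^p$, $1<p<\infty$, for a class of smooth symbols containing all $C^{1+\varepsilon}$ immersions and all non-constant real-analytic functions. Nothing is assumed about the self-intersections of $F(\mathbb T)$. For these symbols, hypercyclicity is equivalent to the completeness of two explicit families of eigenvectors. No criterion in terms of the curve alone exists: the geometric condition of Fricain, Grivaux and Ostermann is sufficient for a generic parametrization, but not for a certain four-diagonal matrix, and hypercyclicity may depend on $p$. For continuous symbols the characterization fails, since there are hypercyclic Toeplitz operators without eigenvalues.

## 1. Introduction and main results

This paper deals with the problem, raised by Shkarin [Sh], of deciding which Toeplitz operators are hypercyclic. Throughout, $1<p<\infty$, $q$ is the conjugate exponent, $P_+$ is the Riesz projection, and $T_Fu=P_+(Fu)$ for $u\in H^p$.

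An operator $T$ is *hypercyclic* if it has a dense orbit. It satisfies the *Godefroy–Shapiro Criterion* if the eigenvectors with eigenvalues in $\mathbb D$ span a dense subspace, and so do those with eigenvalues outside $\overline{\mathbb D}$. Such an operator is mixing, hence hypercyclic [GS], [GP, Th. 3.1].

Anti-analytic symbols were treated in [GS] and tridiagonal matrices in [Sh]. Symbols with polynomial or rational anti-analytic part were studied in [BL] and [ABCL]. For smooth symbols, the strongest results we know of are due to Fricain, Grivaux and Ostermann [FGO]. They rest on Yakubovich's model [Y1, Y2] and on the following assumptions:

- **(H1)** $F\in C^{1+\varepsilon}(\mathbb T)$ with $\varepsilon>\max(1/p,1/q)$, and $F'$ has no zero;
- **(H2)** the curve $\Gamma=F(\mathbb T)$ has finitely many self-intersections;
- **(H3)** $\operatorname{wind}_F\le0$ on $\mathbb C\setminus\Gamma$.

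Under (H1)–(H3), hypercyclicity implies the geometric condition

- **(G)** $\mathbb T$ meets every component of the interior of $\sigma(T_F)$.

This is [FGO, Th. 3.2]. The converse is obtained in [FGO, Th. 5.14] under further conditions on every pair of adjacent components of $\sigma(T_F)\setminus\Gamma$. For $p=2$, some of the results there allow arcs to be travelled several times.

Our main theorem requires only the following.

- **(R)** $F\in C^{1+\varepsilon}(\mathbb T)$ for some $0<\varepsilon<1$. If $F'(z_0)=0$ and $|F(z_0)|=1$, then $F$ is real-analytic and non-constant near $z_0$.

Condition (R) holds for all $C^{1+\varepsilon}$ immersions and all non-constant real-analytic symbols. By Sard's theorem, it also holds for almost every multiple $cF$ of an arbitrary $F\in C^{1+\varepsilon}$. For $\lambda\notin\Gamma$, set
$$F_\lambda^+=\exp P_+\log\big(z^{-\operatorname{wind}_F(\lambda)}(F-\lambda)\big).$$

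**Theorem 1.1.** *Let $F$ satisfy (R). The following are equivalent:*

1. *$T_F$ is hypercyclic on $H^p$;*
2. *$T_F$ is mixing on $H^p$;*
3. *$T_F$ satisfies the Godefroy–Shapiro Criterion on $H^p$;*
4. *(H3) holds and, both for $V=\mathbb D$ and for $V=\mathbb C\setminus\overline{\mathbb D}$, the family*
$$\{z^j/F_\lambda^+\ ;\ \lambda\in V\setminus\Gamma,\ 0\le j<-\operatorname{wind}_F(\lambda)\}$$
*is complete in $H^p$.*

One would like to replace (4) by (H3) and (G). The next three theorems show how far this is possible.

**Theorem 1.2.** *Let $F$ satisfy (H1)–(H3) and (G). Then $T_{F\circ\eta}$ is hypercyclic on $H^p$ for all $\eta$ in a dense $G_\delta$ subset of the group of orientation-preserving $C^\infty$ diffeomorphisms of $\mathbb T$.*

**Theorem 1.3.** *The symbol $F(z)=2z^{-2}-3+z$ satisfies (H1)–(H3) and (G), but $T_F$ is not hypercyclic on any $H^p$.*

**Theorem 1.4.** *There are $C^\infty$ symbols $F_{p_0}$, $1\le p_0\le\infty$, satisfying (H1)–(H3) and differing only by orientation-preserving $C^\infty$ diffeomorphisms of $\mathbb T$, such that $T_{F_{p_0}}$ is hypercyclic on $H^p$ if and only if $p\le p_0$.*

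Some smoothness is needed in Theorem 1.1.

**Theorem 1.5.** *There is a continuous symbol $F$ such that, on every $H^p$, the operator $T_F$ is hypercyclic and has no eigenvalue.*

These results answer Questions 8.9, 8.12, 8.13, 8.16 and 8.17 of [FGO].

Let us indicate where the methods come from. Theorem 1.1 is a Toeplitz counterpart of the description of hypercyclic cohyponormal operators by Feldman, Miller and Miller [FMM]. Factorizing $F-\lambda$ through the roots of a pseudoanalytic extension is Yakubovich's idea (see [FGO, App. B]). We use it without building a model, and estimate instead the $\bar\partial$-derivative of a left inverse of $T_F^*-\lambda$. The Nevanlinna-type condition behind Theorem 1.2 appears in [FGOY], in a study of embeddings into semigroups. Theorem 1.3 is in the spirit of the work of Solomyak and Volberg on cyclic sets of analytic Toeplitz operators [So, SV].

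The paper is organized as follows. Section 2 contains preliminaries, and Sections 3 to 5 prove Theorem 1.1. Theorems 1.2 to 1.4 are proved in Section 6. Section 7 treats continuous symbols and states the case we leave open.

## 2. Preliminaries

### 2.1. Spectral theory

We use the bilinear duality $\langle h,g\rangle=\sum_n\hat h(n)\hat g(n)$ between $H^p$ and $H^q$. The adjoint of $T=T_F$ is then $S=T_f$, where $f(z)=F(1/z)$. Put $w=\operatorname{wind}_f=-\operatorname{wind}_F$.

For $\lambda\notin\Gamma$, the operator $T-\lambda$ is Fredholm of index $w(\lambda)$. Its kernel is spanned by the functions $z^j/F_\lambda^+$ with $0\le j<w(\lambda)$. If $w(\lambda)\ge0$, then
$$R(\lambda)=\big(T_{z^{-w(\lambda)}(f-\lambda)}\big)^{-1}\,T_{z^{-w(\lambda)}}$$
is a left inverse of $S-\lambda$, and it depends analytically on $\lambda$. See [BS] for these facts.

We write $\ell$ for length measure and $\delta(\lambda)=\operatorname{dist}(\lambda,\Gamma)$. Since $\Gamma$ is rectifiable,
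$$\operatorname{area}\{\delta<r\}\le Cr\qquad(0<r\le1).\tag{2.1}$$

### 2.2. Two lemmas

**Lemma 2.1.** *Let $T$ be hypercyclic and $g\in H^q$. Suppose that $(S^ng)$ is bounded, or that $g=S^ng_n$ for a bounded sequence $(g_n)$. Then $g=0$. In particular, $S$ has no eigenvalue, and $P(S)$ is injective for every polynomial $P\ne0$.*

*Proof.* Let $h$ be a hypercyclic vector. In the first case, $\langle T^nh,g\rangle$ is bounded, whereas it would be dense in $\mathbb C$ if $g\ne0$. In the second case, $|\langle h,g\rangle|\le C\inf_n\|T^nh\|=0$, and hypercyclic vectors are dense. ∎

**Lemma 2.2.** *Let $V$ be a bounded open set, and let $y:V\setminus\Gamma\to H^q$ satisfy $\|y\|\le C\delta^{-N}$. If $\langle h,y\rangle$ extends analytically to $V$ for every polynomial $h$, then so does $y$. Moreover, $\|y(\lambda)\|\le C'\operatorname{dist}(\lambda,\partial V)^{-2N}$.*

*Proof.* We have $\log^+(1/\delta)\le 2\log(1/r)+\log^+(r^2/\delta)$ for $r\le1$. By (2.1), the mean of $\log^+(1/\delta)$ over a disk of radius $r$ is therefore at most $2\log(1/r)+C$.

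The function $\log|\langle h,y\rangle|$ is subharmonic. Hence $|\langle h,y(\lambda)\rangle|\le C'r^{-2N}\|h\|_p$ whenever $D(\lambda,r)\subset V$. Since polynomials are dense in $H^p$, the lemma follows. ∎

## 3. Factorization near the curve

In Sections 3 to 5, $F$ satisfies (R). The set $K$ of critical values of $f$ is compact, and $\ell(K)=0$ by Sard's theorem. By (R), the set $Z=K\cap\mathbb T$ is finite and its points are isolated in $K$. We call $\lambda_0$ *admissible* if $\lambda_0\notin K$ or $\lambda_0\in Z$. An admissible point has finitely many preimages in $\mathbb T$.

By Whitney's theorem, $f$ has a $C^{1+\varepsilon}$ extension to a neighborhood of $\mathbb T$ with $\bar\partial f=0$ on $\mathbb T$. Using a partition of unity, we make this extension holomorphic near the critical points lying over $Z$.

### 3.1. Roots and factors

**Lemma 3.1.** *Let $\lambda_0$ be admissible. Put $\omega(\lambda)=1$ if $\lambda_0\notin K$, and $\omega(\lambda)=|\lambda-\lambda_0|$ otherwise. There are a disk $\Delta$ centered at $\lambda_0$ with $\Delta\cap K\subset\{\lambda_0\}$, an integer $m$, and Borel functions $d_1,\dots,d_s:\Delta\to\{1/2<|z|<2\}$ with the following properties.*

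1. *We have $f(d_j(\lambda))=\lambda$, and $|d_i-d_j|\ge c\,\omega$ for $i\ne j$. Near each point of $\Delta\setminus K$, the $d_j$ can be labelled so as to be $C^1$ local inverses of $f$.*
2. *For $z\in\mathbb T$,*
$$f(z)-\lambda=z^m\psi_+(\lambda,z)\,\psi_-(\lambda,z)\prod_{j=1}^s(z-d_j(\lambda)).$$
*Here $\psi_+^{\pm1}$ are analytic in $\mathbb D$ and $\psi_-^{\pm1}$ are analytic in $\widehat{\mathbb C}\setminus\overline{\mathbb D}$. They are jointly continuous and uniformly $\varepsilon$-Hölder in $z$, up to $\mathbb T$.*
3. *Every disk of radius $r$ meets $\Gamma\cap\Delta$ in a set of length at most $Cr$.*

*Proof.* Near a regular preimage $z_0$ of $\lambda_0$, the map $f$ is a diffeomorphism, which gives one root $d$. For $z\in\mathbb T$ near $z_0$,
$$\frac{f(z)-f(d)}{z-d}=\int_0^1\partial f(d+t(z-d))\,dt+e(z)B(z),$$
where $e(z)=\overline{(z-d)}/(z-d)$ and $B(z)=\int_0^1\bar\partial f(d+t(z-d))\,dt$.

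Both integrals are $\varepsilon$-Hölder. Since $\bar\partial f(z)=0$, we have $|B(z)|\le C|z-d|^\varepsilon$. Also $|e(z)-e(z')|\le C\min(1,|z-z'|/|z-d|)$. So the quotient is uniformly $\varepsilon$-Hölder in $z$, jointly continuous, and close to $f'(z_0)\ne0$.

Near a critical preimage, $f=\lambda_0+\phi^k$ with $\phi$ conformal. This gives $k$ roots, at mutual distances at least $c|\lambda-\lambda_0|^{1/k}$. The quotient of $f-\lambda$ by the corresponding monic polynomial is analytic and zero-free.

Thus, for $\Delta$ small, $\psi=(f-\lambda)/\prod_j(z-d_j)$ is continuous on $\Delta\times\mathbb T$, bounded away from $0$, and uniformly $\varepsilon$-Hölder in $z$. Let $m$ be its winding number, and put $\psi_\pm=\exp P_\pm\log(z^{-m}\psi)$, where $P_-=I-P_+$. By Privalov's theorem, $P_+$ is bounded on $C^\varepsilon$ and on $C^{\varepsilon/2}$. The first fact gives the Hölder bounds. The second gives continuity in $\lambda$, since $\psi$ is continuous in $\lambda$ for the $C^{\varepsilon/2}$ norm.

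Finally, $\Gamma\cap\Delta$ is covered by finitely many $C^1$ arcs: one for each regular preimage and two for each critical one. This gives (3). ∎

For $J\subset\{1,\dots,s\}$, define
$$a_J=\frac1{\psi_+\prod_{j\notin J}(z-d_j)},\qquad b_J=\frac{1}{z^{m}\psi_-\prod_{j\in J}(z-d_j)},\qquad w_J=m+|J|.$$
Then $a_Jb_J(f-\lambda)=1$ on $\mathbb T$, and $b_J$ is of exact order $z^{-w_J}$ at infinity. We say that $J$ is *compatible with $\lambda$* if
$$J_0(\lambda):=\{j\,;\,|d_j(\lambda)|<1\}\subset J\subset\{j\,;\,|d_j(\lambda)|\le1\}.$$

If $\lambda\notin\Gamma$, the only compatible set is $J=J_0(\lambda)$, and $w_J=w(\lambda)$. If moreover $w(\lambda)\ge0$, the Wiener–Hopf formula gives $R(\lambda)g=a_JP_+(b_Jg)$. Since $f$ is Lipschitz, $\big|1-|d_j|\big|\ge c\,\delta$, and hence
$$\|R(\lambda)\|\le C\delta(\lambda)^{-s}.\tag{3.1}$$

### 3.2. A Carleson estimate

Let $\lambda\in\Delta\setminus K$, and let $J\neq\varnothing$ be such that $|d_j|\le1$ for all $j\in J$. For a polynomial $g$, set
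$$U_Jg=\frac1{2\pi i}\int_{|\tau|=2}b_J\,g\,d\tau .$$
By partial fractions, $b_J=\beta\sum_{j\in J}c_j/(\tau-d_j)$, where $\beta=\tau^{-m}/\psi_-$ and $|c_j|\le C\omega^{-s}$. With $d^*=d/|d|$, we obtain
$$U_Jg=\sum_{j\in J}c_j\Big[\beta(d_j^*)\,g(d_j)+\frac1{2\pi i}\int_{\mathbb T}\frac{\beta(\tau)-\beta(d_j^*)}{\tau-d_j}\,g(\tau)\,d\tau\Big].\tag{3.2}$$
We take (3.2) as the definition of $U_Jg$ for $g\in H^q$, using non-tangential values of $g$ when $|d_j|=1$. The $j$-th bracket is bounded by a constant times
$$\mathcal Mg(d_j)=|g(d_j)|+\int_{\mathbb T}|g(\tau)|\,|\tau-d_j|^{\varepsilon-1}|d\tau|.$$

**Lemma 3.2.** *Let $E\subset(\Gamma\cap\Delta)\setminus K$ be a Borel set, and let $J=J(\lambda)$ be a Borel choice of compatible sets on $E$.*

1. *If $J$ is never empty, then $\|\omega^s\,U_Jg\|_{L^q(E,\ell)}\le C\|g\|_q$ for $g\in H^q$.*
2. *If the complement of $J$ is never empty, then $\|\omega^s\langle h,a_J\rangle\|_{L^p(E,\ell)}\le C\|h\|_p$ for polynomials $h$.*

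*Proof.* Let $\nu_j$ be the image under $d_j$ of length measure on $E\cap\{|d_j|\le1\}$. If $\tau\in\mathbb T$ and $|d_j(\lambda)-\tau|<r$, then $|\lambda-f(\tau)|\le Cr$. By Lemma 3.1(3), $\nu_j(D(\tau,r))\le Cr$.

Hence $\nu_j$ is a Carleson measure on $\overline{\mathbb D}$, and $\int|\tau-d|^{\varepsilon-1}d\nu_j(d)$ is bounded uniformly in $\tau$. Carleson's embedding theorem and Schur's test give $\|\mathcal Mg\|_{L^q(\nu_j)}\le C\|g\|_q$. This proves (1).

For (2), write
$$\langle h,a_J\rangle=\frac1{2\pi i}\int_{|\tau|=2}h(\tau)\,\frac{a_J(1/\tau)}{\tau}\,d\tau.$$
The function $a_J(1/\tau)/\tau$ has the same form as $b_J$, with poles $1/d_j$, $j\notin J$. So the same argument applies. ∎

## 4. The jump across the curve

### 4.1. A condition on winding numbers

On $(\Gamma\cap\Delta)\setminus K$, put $w_0(\lambda)=w_{J_0(\lambda)}$. The inequality below corresponds to a hypothesis of [Y2] (see [FGO, Section 6.1]). It turns out to follow from hypercyclicity.

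**Lemma 4.1.** *If $T$ is hypercyclic, then $w_0\ge0$ almost everywhere on $\Gamma\cap\Delta$.*

*Proof.* Suppose that $w_0<0$ on a set $E$ of positive length. We may assume that $E\subset\overline{\mathbb D}$ or $E\subset\mathbb C\setminus\mathbb D$. Write $a_\lambda$ and $b_\lambda$ for $a_J$ and $b_J$ with $J=J_0(\lambda)$. By Lemma 3.2(2) and duality,
$$\Lambda\varphi=\int_E\varphi(\lambda)\,\omega(\lambda)^s\,a_\lambda\,d\ell(\lambda)$$
defines a bounded operator from $L^\infty(E)$ to $H^q$.

If $|d|\ge1=|z|$ and $0<r<1$, then $|z-d|\le2|rz-d|$. So the functions $(f(z)-\lambda)a_\lambda(rz)$ are uniformly bounded on $\mathbb T$, and they tend to $1/b_\lambda$ almost everywhere as $r\uparrow1$. Since $w_0<0$, we have $P_+(1/b_\lambda)=0$. Therefore $(S-\lambda)a_\lambda(r\,\cdot)\to0$ boundedly in $H^q$. Integrating over $E$ gives
$$S\Lambda\varphi=\Lambda(\lambda\varphi).$$

Take $\varphi(\lambda)=\overline{a_\lambda(0)}$. Then $\Lambda\varphi(0)>0$. One of the sequences $\Lambda(\lambda^n\varphi)$ and $\Lambda(\lambda^{-n}\varphi)$ is bounded, which contradicts Lemma 2.1. ∎

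### 4.2. The $\bar\partial$-derivative of the left inverse

**Proposition 4.2.** *Assume (H3). Let $g\in H^q$ and let $h$ be a polynomial. The function $\rho=\langle h,R(\cdot)g\rangle$ is locally integrable on $\mathbb C\setminus K$, and there $\bar\partial\rho=\mu_{h,g}\,\ell|_\Gamma$ for some function $\mu_{h,g}$. Moreover:*

1. *for every disk $\Delta$ as in Lemma 3.1,*
$$\int_{\Gamma\cap\Delta}\omega^{2s}|\mu_{h,g}|\,d\ell\le C\|h\|_p\|g\|_q;$$
2. *if $T$ is hypercyclic, $V$ is open, and $g\in\operatorname{Ran}(S-\lambda)$ for all $\lambda\in V\setminus\Gamma$, then $\mu_{h,g}=0$ almost everywhere on $V\cap\Gamma$.*

*Proof.* Locally in $\Delta\setminus K$, the curve $\Gamma$ is the union of the $C^1$ arcs $\{|d_j|=1\}$. Two such arcs cross transversally at countably many points at most. So at almost every $\lambda\in\Gamma$, all the arcs through $\lambda$ share a tangent line. Choose a Borel unit tangent $e(\lambda)$, and call its left and right sides $+$ and $-$.

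Suppose that $|d_j(\lambda)|=1$ and that $\lambda'$ approaches $\lambda$ non-tangentially. Then $|d_j(\lambda')|<1$ on one side and $|d_j(\lambda')|>1$ on the other. Hence, on the side $\pm$, we eventually have $\lambda'\notin\Gamma$ and $J_0(\lambda')=J_\pm$, where $J_\pm$ is a fixed set compatible with $\lambda$.

*Step 1: $g$ is a polynomial.* Let $\Pi$ denote the polynomial part at infinity, and put $R_Jg=a_J\,\Pi(b_Jg)$. This equals $R(\lambda)g$ if $\lambda\notin\Gamma$ and $J=J_0(\lambda)$.

The number $\langle h,R_Jg\rangle$ involves finitely many Taylor coefficients of $a_J$ and Laurent coefficients of $b_J$. So it is continuous in $\lambda$ for fixed $J$. Consequently $\rho$ is locally bounded and has non-tangential limits $\rho_\pm=\langle h,R_{J_\pm}g\rangle$. We claim that
$$\bar\partial\rho=\tfrac i2(\rho_+-\rho_-)\,e\;\ell|_\Gamma.\tag{4.1}$$

Let $\chi_r$ be a cutoff function equal to $1$ near $\Gamma$, supported in $\{\delta<r\}$, with $|\nabla\chi_r|\le C/r$. Since $\rho$ is analytic off $\Gamma$, every test function $\varphi$ satisfies $\int\rho\,\bar\partial\varphi=\int\rho\,\bar\partial(\chi_r\varphi)$. Letting $r\to0$, we get
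$$\Big|\int\rho\,\bar\partial\varphi\Big|\le C\int_\Gamma|\varphi|\,d\ell.$$
So $\bar\partial\rho$ has a locally bounded density with respect to $\ell|_\Gamma$.

Now rescale around a Lebesgue point of this density at which $\Gamma$ has a tangent and length density one. The rescaled functions $\rho$ converge boundedly to the function equal to $\rho_\pm$ on the two half-planes. This identifies the density and proves (4.1).

Next, let $J$ and $J'=J\cup\{k\}$ be compatible with $\lambda$, where $k\notin J$. Then $a_{J'}=(z-d_k)a_J$ and $b_J=(z-d_k)b_{J'}$. Hence $\Pi(b_Jg)=(z-d_k)\Pi(b_{J'}g)+U_{J'}g$, that is,
$$R_Jg-R_{J'}g=(U_{J'}g)\,a_J.$$
Pass from $J_0$ to $J_+$, and from $J_0$ to $J_-$, one index at a time. We find that $\mu_{h,g}$ is a sum of at most $s$ terms
$$\pm\tfrac i2\,e\,(U_{J'}g)\,\langle h,a_J\rangle,\qquad J_0\subset J\subsetneq J',\quad J'\subset J_+\ \text{or}\ J'\subset J_-.\tag{4.2}$$
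Lemma 3.2 and Hölder's inequality now give (1).

*Step 2: $g\in H^q$.* Locally in $\Delta\setminus K$, partial fractions give
$$|\rho|\le C_h\|b_{J_0}\|_p\|g\|_q\le C_h'\,\delta^{-1/q}\|g\|_q.$$
The function $\delta^{-1/q}$ is locally integrable by (2.1). Approximate $g$ by polynomials. The functions $\rho$ converge in $L^1_{\rm loc}$, and the terms (4.2) converge in $L^1_{\rm loc}(\ell)$ by Lemma 3.2. So (4.2) and (1) hold for $g$.

*Step 3: proof of (2).* For almost every $\lambda\in V\cap\Gamma$, Lemma 4.1 gives $w_0(\lambda)\ge0$. By the proof of Lemma 3.2, we may also assume that $g$ has a non-tangential limit, and that $\mathcal Mg$ is finite, at each root $d_j(\lambda)\in\mathbb T$.

Fix such a $\lambda$ and a set $J'$ as in (4.2), say $J'\subset J_+$. Then $w_{J'}\ge1$. Let $\lambda'\to\lambda$ along the normal on the side $+$. At the point $\lambda'$:

- the roots $d_j$, $j\in J'$, lie in $\mathbb D$, so $b_{J'}$ is bounded and analytic outside $\overline{\mathbb D}$;
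- $b_{J'}$ vanishes at infinity;
- $(f-\lambda')b_{J'}=1/a_{J'}$ belongs to $H^\infty$.

By assumption, $g=(f-\lambda')x-y$ with $x\in H^q$ and $y\in\ker P_+$. Therefore, at $\lambda'$,
$$2\pi i\,U_{J'}g=\int_{\mathbb T}\frac{x}{a_{J'}}\,d\tau-\int_{\mathbb T}b_{J'}\,y\,d\tau=0.$$

If $j\in J'$ and $d_j(\lambda)\in\mathbb T$, then $d_j(\lambda')$ tends to $d_j(\lambda)$ non-tangentially. In particular, $|\tau-d_j(\lambda')|\ge c|\tau-d_j(\lambda)|$ for $\tau\in\mathbb T$. Dominated convergence in (3.2) shows that $U_{J'}g=0$ at $\lambda$. So all the terms (4.2) vanish. ∎

## 5. Proof of Theorem 1.1

The implications $(4)\Rightarrow(3)\Rightarrow(2)\Rightarrow(1)$ are known. Suppose that $T$ is hypercyclic. Since $S$ has no eigenvalue, (H3) holds.

Let $V$ be $\mathbb D$ or $\mathbb C\setminus\overline{\mathbb D}$, and let $g\in H^q$ annihilate $\ker(T-\lambda)$ for all $\lambda\in V\setminus\Gamma$. We must show that $g=0$. For these $\lambda$, the range of $S-\lambda$ is closed, so it contains $g$. Thus $x(\lambda)=R(\lambda)g$ satisfies
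$$(S-\lambda)x(\lambda)=g.\tag{5.1}$$

### 5.1. Analytic continuation to $V$

By Proposition 4.2(2) and Weyl's lemma, $\langle h,x\rangle$ extends analytically to $V\setminus K$ for every polynomial $h$. By (3.1) and Lemma 2.2, so does $x$. Identity (5.1) persists by continuity.

Let $\kappa\in K\cap V$. Since $\ell(K)=0$, there is a closed disk $D\subset V$ centered at $\kappa$ whose boundary misses $K$. Put $g_k=\int_{\partial D}\lambda^kx(\lambda)\,d\lambda$.

By (5.1), $Sg_k=g_{k+1}$ for $k\ge0$, and for all $k\in\mathbb Z$ if $V\neq\mathbb D$. If $V=\mathbb D$, the sequence $(g_k)_{k\ge0}$ is bounded. Otherwise $(g_{-k})_{k\ge0}$ is bounded. In both cases Lemma 2.1 gives $g_0=0$, and so $g_k=0$ for all $k\ge0$.

The Laurent series of $x$ near $\partial D$ therefore has no principal part. Since $D\setminus K$ is connected, $x$ extends analytically to $D$. Hence $x$ is analytic on all of $V$.

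### 5.2. Behavior near the unit circle

Choose an annulus $\mathcal A=\{1-r<|\lambda|<1+r\}$ whose closure meets $K$ only in $Z$. Cover this closure by finitely many disks given by Lemma 3.1. Let $P(\lambda)=\prod_{\kappa\in Z}(\lambda-\kappa)^N$ with $N$ large.

By Proposition 4.2, the formula
$$\langle h,M(\varphi)\rangle=\frac1\pi\int_{(\Gamma\cap\mathcal A)\setminus V}\varphi\,P\,\mu_{h,g}\,d\ell$$
defines a vector $M(\varphi)\in H^q$ for every bounded Borel function $\varphi$, and
$$\|M(\varphi)\|\le C\sup_{(\Gamma\cap\mathcal A)\setminus V}|\varphi|.$$

Consider the Cauchy transform $\mathcal C(\lambda)=M\big(1/(\lambda-\cdot)\big)$. It is analytic in $V$ and off $\Gamma$, and $\|\mathcal C\|\le C/\delta$. On $\mathcal A$ we have $\bar\partial\langle h,\mathcal C\rangle=P\mu_{h,g}\,\ell|_\Gamma$.

Put $y=P\,R(\cdot)g-\mathcal C$. Then $\langle h,y\rangle$ is analytic on $\mathcal A\setminus Z$ for every polynomial $h$. By (3.1) and Lemma 2.2, $y$ is analytic on $\mathcal A\setminus Z$ and has at most poles on $Z$. Take a polynomial $Q\ne0$ such that $Qy$ is analytic on $\mathcal A$, and set $P_1=QP$. Then
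$$P_1x=Q\,\mathcal C+Qy\qquad\text{on }\mathcal A\cap V.$$

Let $\gamma\subset\mathcal A\cap V$ be a circle centered at $0$, and put
$$I_n=\frac1{2\pi i}\int_\gamma\lambda^nP_1(\lambda)x(\lambda)\,d\lambda\qquad(n\in\mathbb Z).$$
The contribution of $Qy$ to $I_n$ is bounded in $n$, as one sees by moving the contour to $\mathbb T$.

*Case $V=\mathbb C\setminus\overline{\mathbb D}$.* Near infinity, $x(\lambda)=-\sum_{k\ge0}\lambda^{-k-1}S^kg$. So $I_n=-S^nP_1(S)g$ for $n\ge0$. The contribution of $Q\,\mathcal C$ to $I_n$ is $M(\lambda^nQ)$, which is bounded because $|\lambda|\le1$ off $V$. By Lemma 2.1, $P_1(S)g=0$.

*Case $V=\mathbb D$.* Write $x(\lambda)=\sum_{k\ge0} x_k\lambda^k$. By (5.1), $Sx_0=g$ and $Sx_k=x_{k-1}$. For $n\ge\deg P_1$ we get $I_{-n-1}=P_1(S)x_n$, and hence
$$S^{n+1}I_{-n-1}=P_1(S)g.$$
The contribution of $Q\,\mathcal C$ to $I_{-n-1}$ is $-M(\lambda^{-n-1}Q)$, which is bounded because $|\lambda|\ge1$ off $V$. Again Lemma 2.1 gives $P_1(S)g=0$.

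Since $P_1(S)$ is injective, $g=0$ in both cases. ∎

**Remark 5.1.** If $w\equiv0$, the families in (4) are empty. Thus $T_F$ is never hypercyclic when $F(z)=az^{-1}+b+cz$ with $|a|=|c|\ne0$. This was left open for $1<p<2$ in [FGO, Remark 5.4].

## 6. Applications and examples

### 6.1. A boundary value problem

In this section $F$ satisfies (H1)–(H3). Let $\zeta=f^{-1}$, which is defined on $\Gamma$ minus a finite set. Each arc of $\Gamma$ between self-intersections separates an *interior* component of $\mathbb C\setminus\Gamma$ from an *exterior* one. On the exterior component, $w$ is smaller by one.

We use Yakubovich's model in the form of [FGO, Th. 2.2]. For $g\in H^q$, put
$$u_j(\lambda)=\langle z^jF_\lambda^+(0)/F_\lambda^+,\,g\rangle\qquad\text{on }\{w>j\}.$$
The map $g\mapsto(u_j)$ is an isomorphism from $H^q$ onto the space of tuples of Smirnov functions $u_j\in E^q(\{w>j\})$ such that
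$$u_j^{int}-\zeta u_{j+1}^{int}=u_j^{ext}\qquad\text{a.e. on }\partial\{w>j+1\}.\tag{6.1}$$
Together with Theorem 1.1 and the identity principle, this gives the following.

**Corollary 6.1.** *Under (H1)–(H3), $T_F$ is hypercyclic on $H^p$ if and only if no non-zero solution of (6.1) vanishes on all the components that meet $\mathbb D$, and none vanishes on all the components that meet $\mathbb C\setminus\overline{\mathbb D}$.*

### 6.2. Generic parametrizations

*Proof of Theorem 1.2.* The set of $\eta$ for which $T_{F\circ\eta}$ is hypercyclic is a $G_\delta$, by Birkhoff's transitivity theorem. It remains to prove that it is dense.

Let $\gamma$ be one of the finitely many arcs between self-intersections, and let $\Omega'$ be its interior component. Call $\gamma$ *exceptional* if $\zeta$ agrees almost everywhere on $\gamma$ with a quotient of two functions of $E^q(\Omega')$.

Such a quotient is determined by its values on any subarc, by Privalov's uniqueness theorem. So an exceptional arc ceases to be exceptional if the parametrization is changed on one small subarc only. Parametrizations without exceptional arcs are therefore dense. We show that they give hypercyclic operators.

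Let $\Omega$ and $\Omega'$ be the exterior and interior components of $\gamma$, with $w(\Omega)\ge1$, and let $(u_j)$ solve (6.1).

- If $(u_j)$ vanishes on $\Omega'$, it vanishes on $\Omega$, by (6.1) and boundary uniqueness.
- If $(u_j)$ vanishes on $\Omega$, then $u_j^{int}=\zeta u_{j+1}^{int}$ on $\gamma$ for $0\le j<w(\Omega)$. Since $\gamma$ is not exceptional, each $u_{j+1}$ vanishes on $\Omega'$, and then so does $u_0$.

Let $\Theta$ be a component of the interior of $\sigma(T_F)$. Any two components of $\Theta\setminus\Gamma$ are joined by a chain of adjacent ones. So a solution vanishing on one of them vanishes on all of them. By (G), one of them meets $\mathbb D$ and one meets $\mathbb C\setminus\overline{\mathbb D}$. Corollary 6.1 applies. ∎

### 6.3. Trefoils

We call $F$ a *trefoil symbol* if it satisfies (H1)–(H3) and the following conditions:

- $\sigma(T_F)\setminus\Gamma$ consists of a Jordan domain $A$ with $w=2$ and three Jordan domains $B_0,B_1,B_2$ with $w=1$;
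- $\partial A$ is the union of three arcs $\beta_j=\partial A\cap\partial B_j$;
- $\mathbb T$ meets $B_0$, while $A$, $B_1$ and $B_2$ lie outside $\overline{\mathbb D}$.

The interior of the spectrum is then connected, so (G) holds. By Corollary 6.1, $T_F$ is hypercyclic if and only if the problem
$$u_0=\zeta u_1\ \text{ on }\beta_0,\qquad u_0-\zeta u_1=v_j\ \text{ on }\beta_j\quad(j=1,2)\tag{6.2}$$
has no non-zero solution with $u_0,u_1\in E^q(A)$ and $v_j\in E^q(B_j)$. This problem is unaffected by affine changes of the spectral variable.

We shall use the classical solution of the scalar Riemann problem. Let $G_j$ be a zero-free Hölder function on $\beta_j$, for $j=2$ or for $j=1,2$. Orient $\beta_j$ with $B_j$ on its left, and put
$$X(\xi)=Q(\xi)\exp\sum_j\frac1{2\pi i}\int_{\beta_j}\frac{\log G_j(\tau)}{\tau-\xi}\,d\tau,\tag{6.3}$$
where $Q\neq0$ is a polynomial vanishing to high order at the endpoints. Then $X$ is analytic off these arcs and bounded on bounded sets. By Plemelj's formulas, $X^{ext}=G_jX^{int}$ on $\beta_j$.

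*Proof of Theorem 1.3.* We use the variable $\xi=(\lambda+3)/2$. Then $f$ becomes $f_0(\zeta)=\zeta^2+1/(2\zeta)$, and the unit disk becomes $\{|\xi-3/2|<1/2\}$. For $\zeta=e^{i\theta}$,
$$|f_0|^2=\tfrac54+\cos3\theta,\qquad\frac{d}{d\theta}\arg f_0=2-3\operatorname{Re}\frac{1}{1+2\zeta^3}\ge1.$$
So $f_0$ is an immersion, and its argument increases strictly, by $4\pi$ in total.

Two distinct points $\zeta,\zeta'\in\mathbb T$ have the same image if and only if $\zeta\zeta'(\zeta+\zeta')=1/2$. This means that they are $e^{i(2\pi k/3\pm\theta_0)}$, with $\cos\theta_0=1/4$. There are thus three double points, namely $-\frac34e^{2\pi ik/3}$. Their six preimages are exactly the points of $\mathbb T$ where $|f_0|=3/4$.

These preimages cut the curve into six arcs, lying alternately in $\{|\xi|\le3/4\}$ and in $\{|\xi|\ge3/4\}$. The rays through the double points bound three sectors, and each sector is crossed by one arc of each kind.

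The three inner arcs $\beta_j$ bound a domain $A\subset\{|\xi|<3/4\}$, and each sector contains one domain $B_j$. Let $B_0$ be the one in $\{|\arg\xi|<\pi/3\}$. It contains the interval $(1/2,3/2)$. The closed disk $\{|\xi-3/2|\le1/2\}$ lies in this sector and misses $A$, and its boundary passes through $1\in B_0$. So $F$ is a trefoil symbol.

The equation $f_0(\zeta)=\xi$ reads $\zeta^3-\xi\zeta+1/2=0$. It has a multiple root only if $\xi^3=27/16$. For $|\xi|<1$ it therefore has three analytic roots, which are everywhere distinct.

On $\beta_j$, the function $\zeta$ coincides with one of these roots, say $\zeta_j$. The roots $\zeta_0$ and $\zeta_j$ differ at the common endpoint of $\beta_0$ and $\beta_j$, hence everywhere. Define $X$ by (6.3) with $G_j=\zeta_0-\zeta_j$ for $j=1,2$. Then
$$u_0=\zeta_0X|_A,\qquad u_1=X|_A,\qquad v_j=X|_{B_j}$$
is a bounded non-zero solution of (6.2). So $T_F$ is not hypercyclic on any $H^p$. ∎

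### 6.4. Dependence on $p$ and on the parametrization

*Proof of Theorem 1.4.* **The curve.** In the $\xi$-plane, consider the curve $r(\theta)e^{i\theta}$, $\theta\in\mathbb R/4\pi\mathbb Z$. Here $r$ is a $C^\infty$ function, equal to $1$ on
$$[0,2\pi/3]\cup[4\pi/3,2\pi]\cup[8\pi/3,10\pi/3]$$
and larger than $1$ elsewhere.

Then $A$ is the unit disk of the $\xi$-plane. Let $\beta_1,\beta_0,\beta_2$ be the arcs of $\partial A$ with arguments in $[0,2\pi/3]$, $[2\pi/3,4\pi/3]$ and $[4\pi/3,2\pi]$ respectively. The curve runs through them in the order $\beta_1,\beta_2,\beta_0$. Choose the affine variable $\lambda$ so that $\{|\lambda|\le1\}\subset B_0$.

**An auxiliary function.** Fix $0\le t<1$. Let $k$ be a Möbius map from $A$ onto the upper half-plane with $k(\beta_1)=[-2,2]$. Set
$$W=1+\sum_{n\ge1}2^{-n}\Big(\frac{k+1}{k-1/n}\Big)^t,\qquad\chi=\frac{\cos(\pi t/2)}{W}.$$
On $A$, all the terms of $W$ have arguments in $[-\pi t,0]$. Hence $|W|$ is at least $\cos(\pi t/2)$ times the sum of their moduli. It follows that $|\chi|\le1$ and $\operatorname{Im}\chi\ge0$ on $A$, and that $W\in E^q(A)$ if $tq<1$.

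The function $\chi$ is analytic and positive on $\beta_0\cup\beta_2$. Since $\operatorname{Im}\chi\ge0$ in $A$, it is non-decreasing along this arc.

**The symbol.** Put $\zeta_0=\xi e^{i\chi}$. We prescribe $\zeta$ as follows:

- $\zeta=\xi$ on $\beta_1$;
- $\zeta=\zeta_0$ on $\beta_0$;
- $\zeta=\zeta_2$ on $\beta_2$, where $\zeta_2$ is an increasing $C^\infty$ diffeomorphism onto a closed arc with arguments in $\big(2\pi/3,\ 2\pi/3+\chi(e^{2\pi i/3})\big)$.

The images of $\beta_1,\beta_2,\beta_0$ are disjoint and occur in this cyclic order. So these maps extend to an orientation-preserving $C^\infty$ diffeomorphism from $\mathbb R/4\pi\mathbb Z$ onto $\mathbb T$. Its inverse parametrizes the curve. This defines $f$, and hence a trefoil symbol $F$.

**The case $tq<1$.** On $\beta_2$, the argument of $\zeta_0$ lies in $[4\pi/3,2\pi+1]$, so $\zeta_0\ne\zeta_2$ there. Define $X$ by (6.3), using only the arc $\beta_2$ and the function
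$$G_2=\frac{\zeta_0-\zeta_2}{\xi(e^{i\chi}-1)}.$$
Since $|e^{i\chi}-1|$ is comparable to $1/|W|$, the functions
$$u_1=\frac{X}{e^{i\chi}-1}\Big|_A,\qquad u_0=\zeta_0u_1,\qquad v_j=\xi X|_{B_j}$$
belong to the spaces $E^q$. They form a non-zero solution of (6.2).

**The case $tq\ge1$.** Take any solution of (6.2). The relation on $\beta_0$ forces $u_0=\zeta_0u_1$ throughout $A$. Hence the function
$$\Phi=\xi(e^{i\chi}-1)u_1\in E^q(A)$$
has the same boundary values as $v_1$ on $\beta_1$. By Morera's theorem, $\Phi$ extends analytically across the open arc $\beta_1$.

On this arc, near $\xi_n=k^{-1}(1/n)$, we have
$$|u_1|\ge c_n\,|\Phi|\,|\xi-\xi_n|^{-t}$$
with $c_n>0$. Since $u_1\in L^q$ and $tq\ge1$, we must have $\Phi(\xi_n)=0$. The points $\xi_n$ accumulate inside the open arc. So $\Phi=0$, and the solution is zero.

Thus $T_F$ is hypercyclic on $H^p$ if and only if $tq\ge1$, that is, $p\le1/(1-t)$. This covers $1\le p_0<\infty$.

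For $p_0=\infty$, apply Theorem 1.2 for $p=2,3,\dots$ and intersect the resulting residual sets. This suffices, because hypercyclicity on $H^p$ implies hypercyclicity on $H^{p'}$ for $1<p'<p$ [FGO, Remark 8.18]. ∎

## 7. Further results and an open question

### 7.1. Continuous symbols

We obtain Theorem 1.5 by making both $T_F$ and its adjoint hypercyclic. The first operator with this property, a weighted shift, is due to Salas [Sa].

*Proof of Theorem 1.5.* Let $\mathcal B$ be the set of continuous maps from $\mathbb T$ onto $2\overline{\mathbb D}$. With the uniform distance, it is a non-empty complete metric space, and it is invariant under $F\mapsto f$. Fix $p$ and two non-empty open sets $O_1,O_2\subset H^p$. We claim that the open set
$$\mathcal U=\{F\in\mathcal B\ ;\ T_F^n(O_1)\cap O_2\ne\varnothing\text{ for some }n\}$$
is dense in $\mathcal B$.

Let $F\in\mathcal B$, let $\sigma>0$ be small, and put $r=2-4\sigma$. Below, $C$ denotes absolute constants. Cover $r\overline{\mathbb D}$ by finitely many open disks $D_i$ of radius $\sigma$ centered in $r\overline{\mathbb D}$.

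Approximate $F$ by a polygon in $r\mathbb D$, add short detours, and round off the corners. Since $F$ passes through every $D_i$, we obtain in this way a $C^{1,1}$ immersion $G_0:\mathbb T\to r\mathbb D$ with the following properties:

- $\|G_0-F\|_\infty\le C\sigma$;
- $G_0$ consists of finitely many segments and circular arcs, with finitely many intersection points;
- for each $i$, the curve $G_0$ is tangent at some point to $\partial D_i$, in the clockwise direction.

Let $N>\max|\operatorname{wind}_{G_0}|$. At the $i$-th point of tangency, insert $N$ clockwise circles which are tangent there and surround $D_i$. Give them generic radii in $(\sigma,2\sigma)$, and run through them on a short arc of $\mathbb T$.

The resulting immersion $G:\mathbb T\to2\overline{\mathbb D}$ satisfies (H1), (H2) and $\|G-F\|_\infty\le C\sigma$. Let $O$ be the union of the inserted open disks. It is connected and contains $r\overline{\mathbb D}$. Off the curve, $\operatorname{wind}_G$ is negative in $O$ and zero outside $\overline O$. So (H3) holds, the spectrum of $T_G$ is $\overline O$, and (G) holds.

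By Theorem 1.2, we may assume after a small reparametrization that $T_G$ is hypercyclic. Choose $h\in O_1$ and $n$ with $T_G^nh\in O_2$.

The curve $G(\mathbb T)$ is $C\sigma$-dense in $2\overline{\mathbb D}$. So $2\overline{\mathbb D}$ is a finite union of compact convex sets of diameter at most $C\sigma$, each meeting $G(\mathbb T)$. Modify $G$ on arcs of total length at most $1/k$ by inserting Peano loops that fill these sets. This gives $G_k\in\mathcal B$ with $\|G_k-F\|_\infty\le C\sigma$.

The functions $G_k$ converge to $G$ boundedly in measure. Hence $T_{G_k}\to T_G$ strongly, and $T_{G_k}^nh\in O_2$ for large $k$. This proves the claim.

By the theorems of Baire and Birkhoff, there is a residual set of $F\in\mathcal B$ for which $T_F$ and $T_f$ are hypercyclic on $H^p$ for all integers $p\ge2$. They are then hypercyclic for all $1<p<\infty$. Finally, $T_F$ on $H^p$ is the adjoint of the hypercyclic operator $T_f$ on $H^q$, so it has no eigenvalue. ∎

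### 7.2. Degenerate critical points

Among $C^{1+\varepsilon}$ symbols, Theorem 1.1 leaves out only those having a critical point with unimodular value near which $F$ is constant or not analytic. We have not settled this case. Our proof needs the polynomial bounds near $Z$ given by (3.1) and Lemma 3.2, and we have no substitute for them at a flat point.

**Question 7.1.** Does Theorem 1.1 hold for every $F\in C^\infty(\mathbb T)$?
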